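\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bt}{{\,\bowtie}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ex}{\operatorname{ex}}
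\newcommand{\id}{\mathrm{id}}

\title[Dominance complexes and stable homotopy types]{Dominance complexes, neighborhood complexes and stable homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsushita and Wakatsuki identified the dominance complex $\cD(G)$ of a graph $G$ with the combinatorial Alexander dual of the neighborhood complex $\cN(\overline G)$, and used this to compute its homology. We show that this duality determines the homotopy type: for every graph $G$, the homotopy type of $\cD(G)$ depends only on the number of vertices and the stable homotopy type of $\cN(\overline G)$. In particular, $\cD(G)$ is homotopy equivalent to a wedge of spheres if and only if some iterated suspension of $\cN(\overline G)$ is. The proof uses the Gallai--Edmonds theorem to split $\cD(G)$ into a wedge of complexes in the stable range. We also show that $\cD(G)$ is $(\nu(G)-2)$-connected, where $\nu(G)$ is the matching number. Finally, we determine the homotopy type of $\cD(P_n\times P_3)$.
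\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main result}\label{ss:background}
This paper asks how much of the topology of a dominance complex can be read off from a neighborhood complex.

Let $G$ be a finite simple graph with $n\ge1$ vertices. A set of vertices is \emph{dominating} if every vertex outside it has a neighbor in it. The complements of the dominating sets form the \emph{dominance complex} $\cD(G)$, which goes back to Ehrenborg and Hetyei \cite{EH}. Its homotopy type is known for forests \cite{EH}, and for chordal graphs and cycles by Taylan \cite{Taylan}. The sets of vertices with a common neighbor form the \emph{neighborhood complex} $\cN(G)$ of Lov\'asz \cite{Lovasz}.

The main theorem of Matsushita and Wakatsuki \cite[Theorem 1.1]{MW} is the identity
\begin{equation}\label{eq:MW}
\cD(G)^\vee=\cN(\overline G),
\end{equation}
where $\overline G$ is the complement of $G$ and $X^\vee$ is the combinatorial Alexander dual of $X$ (see \cite[Remark 3.1]{MW} for related earlier observations). It yields isomorphisms $\tilde H_i(\cD(G))\cong\tilde H^{n-i-3}(\cN(\overline G))$.

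For a general simplicial complex, Alexander duality does not transfer homotopy types. Minian and Rodr\'iguez \cite{MR} give a complex which is homotopy equivalent to a sphere while its dual is not. Accordingly, earlier transfers of homotopy types across \eqref{eq:MW} need additional structure: a sequence of collapses \cite[Subsection 4.3]{MW}, the recursive structure of a grape (Marietti \cite{Marietti}), or simple connectivity together with homology in a single degree \cite[Subsection 5.4]{MW}. Our main result is that no additional structure is needed. We write $\Sigma$ for the unreduced suspension, and regard the empty space as the sphere $S^{-1}$.

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be graphs with $n$ and $m$ vertices, respectively. Then the following are equivalent:
\begin{enumerate}[$(1)$]
\item $\cD(G)\simeq\cD(H)$.
\item $\Sigma^r\cD(G)\simeq\Sigma^r\cD(H)$ for some $r\ge0$.
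\item $\Sigma^{r+m}\cN(\overline G)\simeq\Sigma^{r+n}\cN(\overline H)$ for some $r\ge0$.
\end{enumerate}
Moreover, $\cD(G)$ is homotopy equivalent to a wedge of spheres if and only if $\Sigma^r\cN(\overline G)$ is for some $r\ge0$.
\end{theorem}

The suspensions in (3) cannot be removed, even when $n=m$ (Remark \ref{rem:sharp}).

\subsection{Applications}
Let $\nu(G)$ be the largest size of a matching of $G$, and $\tau(G)$ the smallest size of a vertex cover. Matsushita \cite{Matsushita} proved that $\cD(G)$ is not $(\tau(G)-1)$-connected. In the other direction, Civan and Singh \cite{CS} recently proved a regularity bound which implies $\tilde H_q(\cD(G))=0$ for $q\le m_i(G)-2$. Here $m_i(G)$ is the largest size of a matching in which one can choose one end of each edge so as to obtain an independent set. The tools in the proof of Theorem \ref{thm:main} remove the independence requirement, and also give the vanishing of homotopy groups.

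\begin{theorem}\label{thm:conn}
For every graph $G$, the complex $\cD(G)$ is $(\nu(G)-2)$-connected.
\end{theorem}

This bound is attained whenever $\nu(G)=\tau(G)$. For such graphs, its homological form already follows from \cite{CS}.

We give two further applications. Up to suspension and homotopy equivalence, the dominance complexes are exactly the finite complexes with a free involution (Theorem \ref{thm:realize}). We also determine the homotopy type of the dominance complex of the grid graph $P_n\times P_3$ (Theorem \ref{thm:grid}), whose homology groups were computed in \cite{MW}.

\subsection{Method for determining homotopy types}\label{ss:method}
For $c\ge1$, call a finite CW complex \emph{$c$-stable} if it has one $0$-cell and all its other cells have dimensions in $[c,2c-1]$. By the Freudenthal suspension theorem, such complexes are determined by their stable homotopy types. A dominance complex can be far outside this range (Example \ref{ex:bipartite}). However, it always splits into pieces inside the range.

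\begin{theorem}\label{thm:split}
For every graph $G$, the complex $\cD(G)$ is homotopy equivalent to $S^{-1}$, to $S^0$, or to a finite wedge $X_1\vee X_2\vee\cdots\vee X_N$ in which $X_c$ is $c$-stable.
\end{theorem}

To prove this, we replace $\cD(G)$ by the complement in $\RR^{V(G)}$ of the cone
\[ Z(G)=\{x\in\RR^{V(G)}\mid x_ux_v\ge0\text{ for every edge }uv\}.\]
A matching $M$ gives a projection $Z(G)\to\RR^{n-\#M}$ whose fibers are solution spaces of 2-SAT formulas. This gives us enough control of $Z(G)$ to construct self-maps of $\cD(G)$ from the Gallai--Edmonds theorem, and these maps split $\cD(G)$. We then show that wedges as in Theorem \ref{thm:split} are still determined by their stable homotopy types (Proposition \ref{prop:rigid}).

\subsection{Organization}
Section \ref{s:prelim} collects the facts we need from graph theory and topology. In Section \ref{s:cone}, we study $Z(G)$ and its complement. Sections \ref{s:split} and \ref{s:main} contain the proofs of Theorems \ref{thm:split} and \ref{thm:main}, respectively. The applications are in Section \ref{s:app}. Table \ref{tab:notation} shows where the main notation is introduced.

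\begin{table}[h]
\caption{List of notation}\label{tab:notation}
\begin{tabular}{|c|l|c|}
\hline
$Z(G)$ & cone of a graph & \ref{ss:method}\\
$O_\eps$ & orthant of a sign vector $\eps$ & \ref{ss:duality}\\
$W(G)$, $\cA(G)$ & complement of $Z(G)$ and its nerve & \ref{ss:model}\\
$Z(G;P,Q)$ & cone with sign conditions & \ref{ss:matching}\\
$\pi_M$, $F_\eps$ & projection of a matching and its fibers & \ref{ss:matching}\\
$\Lambda_K$ & subcone associated with a light graph $K$ & \ref{ss:critical}\\
$\cJ$, $\ex(J)$ & set of crowns, excess & \ref{ss:crowns}\\
$Z_L$, $Z_L^\circ$ & subcone and stratum of a crown $L$ & \ref{ss:crowns}\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{s:prelim}

This section fixes terminology and records the known results used later. Our general references are \cite{Diestel} for graphs, \cite{Bjorner} for simplicial complexes, and \cite{Hatcher} for algebraic topology. Throughout, $\kk$ is an arbitrary field, and $R$ is either $\ZZ$ or a field.

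\subsection{Graphs}
A graph $K$ is \emph{factor-critical} if it is non-empty and $K-v$ has a perfect matching for every vertex $v$. A single vertex is factor-critical. Let $A\subset V(G)$, let $S\subset A$, and let $J$ be a set of components of $G-A$. We say that $S$ is \emph{matchable into $J$} if there is an injection $S\to J$ sending each vertex to a component containing one of its neighbors. We use the Gallai--Edmonds theorem in the following form.

\begin{theorem}[see Theorem 2.2.3 of \cite{Diestel}]\label{thm:GE}
Every graph $G$ has a vertex set $A$ such that every component of $G-A$ is factor-critical and $A$ is matchable into the set of these components.
\end{theorem}

\subsection{Alexander duality}\label{ss:duality}
Let $S$ be a finite set. For a sign vector $\eps\in\{+,-,0\}^S$, let $O_\eps\subset\RR^S$ be the set of points whose coordinates have the signs $\eps$. We write $\delta\le\eps$ if $\delta$ is obtained from $\eps$ by replacing some entries by $0$. An \emph{orthant complex} is a non-empty closed set $Z\subset\RR^S$ which is a union of sets $O_\eps$. It is the infinite cone over a subcomplex of the boundary of the cross-polytope. Its one-point compactification $Z^+$ is a finite CW complex whose cells are these $O_\eps$ and $\infty$.

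We use cohomology with compact supports. Thus $H_c^*(Z)=\tilde H^*(Z^+)$, and $H_c^*(Z-Y)=H^*(Z^+,Y^+)$ for orthant complexes $Y\subset Z$. These groups are functorial for proper maps of pairs and invariant under proper homotopies, and they satisfy the K\"unneth formula over a field. Alexander duality in the sphere $(\RR^S)^+$ gives isomorphisms
\begin{equation}\label{eq:AD}
\tilde H_i(\RR^S-Z;R)\cong H_c^{\#S-1-i}(Z;R),
\end{equation}
which are natural with respect to inclusions of orthant complexes.

A \emph{stable map} of finite complexes is a morphism in the Spanier--Whitehead category. This category is additive, with the wedge as direct sum. Two complexes $X$ and $Y$ are isomorphic in it, written $X\simeq_sY$, if and only if $\Sigma^rX\simeq\Sigma^rY$ for some $r$. It has a duality $\DD$ with $\DD^2\cong\id$, $\DD\Sigma\cong\Sigma^{-1}\DD$ and $\DD S^a=S^{-a}$. If $X$ is a subcomplex of a triangulated sphere $S^d$, then $S^d-X\simeq_s\Sigma^{d-1}\DD X$ \cite{SW}.

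For a simplicial complex $X$ on a set $V$ with $V\notin X$, the dual $X^\vee=\{\sigma\subset V\mid V-\sigma\notin X\}$ is homotopy equivalent to the complement of $X$ in the boundary of the simplex on $V$. Hence \eqref{eq:MW} gives
\begin{equation}\label{eq:SW}
\cD(G)\simeq_s\Sigma^{n-3}\DD\cN(\overline G).
\end{equation}

\subsection{Some topological facts}
The following four statements are standard.

\begin{lemma}\label{lem:fiber}
Let $f$ be a simplicial map of finite complexes. If the preimage of every point of the target is contractible, then $f$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Let $\sigma$ be a non-empty simplex of the target. The map $\tau\mapsto\tau\cap f^{-1}(\sigma)$ is a deformation retraction of the poset $\{\tau\mid f(\tau)\supset\sigma\}$ onto $\{\tau\mid f(\tau)=\sigma\}$. The latter is the face poset of the preimage of an interior point of $\sigma$. Now apply Quillen's fiber theorem \cite[Theorem 10.5]{Bjorner}.
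\end{proof}

\begin{lemma}\label{lem:extend}
Let $U\subset U'$ be open subsets of a Euclidean space such that the inclusion is an isomorphism on integral homology. Then every map from $U$ to a simply connected CW complex extends to $U'$ up to homotopy.
\end{lemma}
\begin{proof}
Replace $(U',U)$ by a CW pair. Its cohomology vanishes with all coefficients, so there are no obstructions \cite[Corollary 4.73]{Hatcher}.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $c\ge2$, and let $X$ be a simply connected CW complex with finitely generated homology groups. If $\tilde H_i(X;\kk)=0$ for all fields $\kk$ and all $i\notin[c,2c-1]$, then $X$ is homotopy equivalent to a $c$-stable complex.
\end{lemma}
\begin{proof}
By the universal coefficient theorem, $\tilde H_i(X;\ZZ)$ vanishes for $i\notin[c,2c-1]$ and is free for $i=2c-1$. Take a minimal cell structure \cite[Proposition 4C.1]{Hatcher}.
\end{proof}

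\begin{theorem}[Freudenthal suspension theorem]\label{thm:freudenthal}
Let $X$ and $Y$ be finite based CW complexes and $c\ge2$. If $Y$ is $(c-1)$-connected and $\dim X\le2c-1$, then every stable map from $X$ to $Y$ is represented by a based map $X\to Y$.
\end{theorem}

\section{The cone $Z(G)$ and its complement}\label{s:cone}

In Subsection \ref{ss:model}, we show that $\cD(G)$ is homotopy equivalent to the complement of $Z(G)$, and that it is a suspension. In Subsection \ref{ss:matching}, we study $Z(G)$ by means of a matching. In Subsection \ref{ss:critical}, we specialize to factor-critical graphs. We write $V=V(G)$ and $n=\#V$.

\subsection{A model of the dominance complex}\label{ss:model}
Set $W(G)=\RR^V-Z(G)$. An \emph{arc} is an ordered pair $(u,v)$ of adjacent vertices, with \emph{tail} $u$ and \emph{head} $v$. Let $\cA(G)$ be the simplicial complex of the sets of arcs in which no vertex occurs both as a tail and as a head.

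\begin{proposition}\label{prop:model}
There are homotopy equivalences $W(G)\simeq\cA(G)\simeq\cD(G)$.
\end{proposition}
\begin{proof}
The convex open sets $\{x\mid x_u>0>x_v\}$, one for each arc $(u,v)$, cover $W(G)$. Their nerve is $\cA(G)$, so the nerve theorem gives the first equivalence.

Send each arc to its tail. In a simplex of $\cA(G)$, every tail has a neighbor which is not a tail, so this is a simplicial map $\cA(G)\to\cD(G)$. Among the simplices with image $\sigma\in\cD(G)$ there is a largest one, which consists of all arcs from $\sigma$ to $V-\sigma$. Hence the preimage of an interior point of $\sigma$ is a product of non-empty simplices, and Lemma \ref{lem:fiber} applies.
\end{proof}

The next proof uses Barmak's star clusters \cite{Barmak}.

\begin{proposition}\label{prop:susp}
If $G$ has an edge, then $\cD(G)$ is homotopy equivalent to the suspension of a finite complex. Consequently, every dominance complex is homotopy equivalent to $S^{-1}$, to $S^0$, or to $X\vee S^1\vee\cdots\vee S^1$, where $X$ is the suspension of a finite connected complex and the number of circles may be zero.
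\end{proposition}
\begin{proof}
Fix an edge $vw$. Let $S^+$ be the union of the closed stars in $\cA(G)$ of the arcs with tail $v$, and define $S^-$ in the same way with the arcs with head $v$. The arcs with tail $v$ form a simplex, and $\cA(G)$ is a flag complex. Hence any intersection of their stars is the star of a simplex, and $S^+$ is contractible by the nerve theorem. The same holds for $S^-$.

Let $\sigma$ be a simplex of $\cA(G)$. If $v$ occurs in $\sigma$, then $\sigma\in S^+\cup S^-$. Otherwise we can add $(v,w)$ to $\sigma$ if $w$ is not a tail in $\sigma$, and we can add $(w,v)$ if it is. Thus $\cA(G)=S^+\cup S^-\simeq\Sigma(S^+\cap S^-)$.

For the last assertion, note that if $Y$ has components $Y_1,\dots,Y_t$ with $t\ge1$, then $\Sigma Y$ is homotopy equivalent to the wedge of $\Sigma(Y_1\vee\cdots\vee Y_t)$ and $t-1$ circles.
\end{proof}

\subsection{The projection of a matching}\label{ss:matching}
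For $P,Q\subset V$, define the orthant complex
\[ Z(G;P,Q)=\{x\in Z(G)\mid x_v\ge0\text{ for }v\in P,\ x_v\le0\text{ for }v\in Q\}.\]
In this subsection we fix $Z=Z(G;P,Q)$ and a matching $M$ of $G$. The edges of $M$ and the unmatched vertices partition $V$ into a set $\cB$ of $n-\#M$ \emph{blocks}. Define
\[ \pi_M\colon\RR^V\to\RR^\cB,\qquad \pi_M(x)_B=\sum_{v\in B}x_v.\]
On $Z(G)$ this map preserves the $\ell^1$-norm, and hence it is proper.

Let $\eps\in\{+,-,0\}^\cB$, and give each vertex the sign of its block. Let $\Delta^B$ be the simplex on $B$. The vertices of the cube $\prod_{B\in\supp\eps}\Delta^B$ are the sets $r$ consisting of one element of each block in $\supp\eps$. Call $r$ a \emph{solution} for $\eps$ if it contains no two adjacent vertices of opposite signs, no negative vertex of $P$, and no positive vertex of $Q$. Let $F_\eps$ be the union of the faces of the cube all of whose vertices are solutions. In particular, $F_0$ is a point. Writing $x_v=t_v\pi_M(x)_B$ for $v\in B\in\supp\eps$, we obtain a homeomorphism
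\begin{equation}\label{eq:fiber}
Z\cap\pi_M^{-1}(O_\eps)\cong O_\eps\times F_\eps .
\end{equation}
For $\delta\le\eps$, forgetting blocks gives a map $F_\eps\to F_\delta$.

The solutions are those of a 2-SAT formula, and we use its implication digraph \cite{APT}; see \cite{GKMP} for the connectivity of such solution spaces. Write $a'$ for the partner of $a$ in $M$. The vertices of the digraph $D_\eps$ are the elements of the two-element blocks in $\supp\eps$. For two such vertices $a$ and $b$, there is an arrow $a\to b'$ if $a$ and $b$ are adjacent and have opposite signs. There are no loops, and $a\to b'$ holds if and only if $b\to a'$ holds. A solution containing $a$ contains every vertex reachable from $a$. Call a block $\{a,a'\}$ \emph{cyclic} for $\eps$ if $a$, or equivalently $a'$, lies on a directed cycle of $D_\eps$. One-element blocks are not cyclic.

\begin{lemma}\label{lem:2sat}
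Two solutions lie in the same component of $F_\eps$ if and only if they agree on all cyclic blocks. Every component of $F_\eps$ is contractible.
\end{lemma}
\begin{proof}
Suppose that two solutions $r\ni a$ and $s\ni a'$ differ only in the block $\{a,a'\}$. If $a$ lies on a directed cycle, then $r$ contains this cycle. The predecessor of $a$ then belongs to $s$, which forces $a\in s$, a contradiction. Hence the choices in the cyclic blocks are constant on each component.

Fix a solution $r$. Let $a_1,\dots,a_l$ be its elements in the non-cyclic two-element blocks. They span no directed cycle, so we can number them so that $a_i\to a_j$ implies $j<i$. Let $F^i$ be the union of the faces of $F_\eps$ all of whose vertices agree with $r$ on the cyclic blocks and contain $a_1,\dots,a_i$.

Let $s$ be a vertex of $F^{i-1}$ containing $a_i'$. We claim that replacing $a_i'$ by $a_i$ gives a solution. If not, some $b\in s$ is adjacent to $a_i$ and has the opposite sign. Since $r$ is a solution, $b\notin r$, so $b=a_j'$ for some $j>i$. Then $a_i\to a_j$, a contradiction. Therefore moving the coordinate of the block $\{a_i,a_i'\}$ to $a_i$ is a deformation retraction of $F^{i-1}$ onto $F^i$. Since $F^l=\{r\}$, the complex $F^0$ is contractible. Both assertions follow.
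\end{proof}

A \emph{consistent family} over $\kk$ is a family $\mu=(\mu_\eps)$ of elements $\mu_\eps\in H_0(F_\eps;\kk)$, indexed by $\{+,-,0\}^\cB$, such that $\mu_\eps$ maps to $\mu_\delta$ whenever $\delta\le\eps$.

\begin{proposition}\label{prop:top}
Set $d=n-\#M$. Then $H_c^q(Z;\kk)=0$ for $q>d$, and the dual of $H_c^d(Z;\kk)$ is isomorphic to the vector space of consistent families over $\kk$.
\end{proposition}
\begin{proof}
The dual of $H_c^*(Z;\kk)$ is $\tilde H_*(Z^+;\kk)$. Filter the reduced cellular chain complex of $Z^+$ by the number of non-zero coordinates of $\pi_M(x)$. By \eqref{eq:fiber}, the associated spectral sequence has
\[ E^1_{p,q}=\bigoplus_{\#\supp\eps=p}H_q(F_\eps;\kk).\]
This vanishes for $q>0$ by Lemma \ref{lem:2sat}. So $\tilde H_*(Z^+;\kk)$ is the homology of the row $E^1_{*,0}$, which is zero above degree $d$.

Order the blocks, and orient $O_\eps$ by the absolute values of its non-zero coordinates. A solution $r$ corresponds to the orthant $O_\eps\times\{r\}$, whose facets arise by deleting one element of $r$. Hence the differential on $H_0(F_\eps;\kk)$ is the alternating sum of the maps forgetting one block. A cycle of degree $d$ is therefore a family $(\zeta_\eps)$, indexed by $\{+,-\}^\cB$, with the following property: if $\eps$ and $\eps'$ differ in exactly one block, then $\zeta_\eps$ and $-\zeta_{\eps'}$ agree after this block is forgotten.

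Set $\mu_\eps=(\prod_B\eps_B)\zeta_\eps$. Any two elements of $\{+,-\}^\cB$ above a given $\delta$ are joined by changes of single signs outside $\supp\delta$. Thus the above property says exactly that $(\mu_\eps)$ extends to a consistent family, and the extension is unique.
\end{proof}

\subsection{Factor-critical graphs}\label{ss:critical}
Let $K$ be a factor-critical graph with $2k+1$ vertices. Let $u\in V(K)$, and let $M$ be a perfect matching of $K-u$. For every vertex $w$ there is a path
\begin{equation}\label{eq:path}
u=a_0,\ b_1,\ a_1,\ \dots,\ b_t,\ a_t=w\qquad\text{with } b_ia_i\in M\text{ for all }i.
\end{equation}
Indeed, take the component of $u$ in the symmetric difference of $M$ and a perfect matching of $K-w$.

\begin{lemma}\label{lem:point}
Let $\mu$ be a consistent family for $Z(K;P,Q)$ and $M$.
\begin{enumerate}[$(1)$]
\item If $u\in P\cup Q$, then $\mu=0$.
\item Every $\mu_\eps$ is supported on at most one component of $F_\eps$.
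\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eps^\circ\le\eps$ be obtained by setting the non-cyclic blocks to $0$. The other blocks remain cyclic, so Lemma \ref{lem:2sat} shows that $F_\eps\to F_{\eps^\circ}$ is injective on components.

(1) The block $\{u\}$ is not in $\supp\eps^\circ$. Giving it a forbidden sign, we obtain $\eta\ge\eps^\circ$ with $F_\eta=\emptyset$. Hence $\mu_{\eps^\circ}=0$, and $\mu_\eps=0$ by injectivity.

(2) We use induction on $\#\supp\eps$. The case $\eps=0$ is clear, and if $\eps\ne\eps^\circ$ we apply the induction hypothesis to $\eps^\circ$. So assume $\eps=\eps^\circ\ne0$. Then $F_\eps$ is discrete by Lemma \ref{lem:2sat}.

Take a path \eqref{eq:path} ending in a block of $\supp\eps$, and let $\{b_l,a_l\}$ be its first block in $\supp\eps$. Extend $\eps$ to $\eta$ so that the signs alternate along $\{u\},\{b_1,a_1\},\dots,\{b_l,a_l\}$. A solution for $\eta$ contains $u$, hence not $b_1$, hence $a_1$, and so on up to $a_l$. Since $\mu_\eps$ is the image of $\mu_\eta$, it is supported on the solutions containing $a_l$. All of these contain the strong component $S$ of $a_l$ in $D_\eps$.

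Let $\delta$ be obtained from $\eps$ by setting the blocks meeting $S$ to $0$. Their union is $S\cup S'$, where $S'=\{a'\mid a\in S\}$ is also a strong component. A directed cycle through a vertex outside $S\cup S'$ avoids $S\cup S'$. Hence all blocks in $\supp\delta$ are cyclic for $\delta$, and $F_\delta$ is discrete. The map $F_\eps\to F_\delta$ is injective on the solutions containing $S$. The induction hypothesis for $\delta$ now gives the assertion for $\eps$.
\end{proof}

\begin{definition}
A factor-critical graph $K$ with $2k+1$ vertices is \emph{light} if $H_c^{k+1}(Z(K);\kk)\ne0$ for some field $\kk$.
\end{definition}

By \eqref{eq:AD}, this group is $\tilde H_{k-1}(\cD(K);\kk)$. For example, a single vertex and the $5$-cycle are light, while the triangle is not.

\begin{proposition}\label{prop:critical}
Let $K$ be a factor-critical graph with $2k+1$ vertices.
\begin{enumerate}[$(1)$]
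\item If $K$ is not light or $P\cup Q\ne\emptyset$, then $H_c^q(Z(K;P,Q);\kk)=0$ for $q>k$.
\item If $K$ is light, there is an orthant complex $\Lambda_K\subset Z(K)$ with the following properties:
\begin{enumerate}[{\rm(a)}]
\item For every vertex $w$, there is a perfect matching $M$ of $K-w$ such that $\pi_M\colon\Lambda_K\to\RR^{k+1}$ is a proper homotopy equivalence.
\item $H_c^q(Z(K)-\Lambda_K;\kk)=0$ for all $q>k$ and all fields $\kk$.
\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
Assertion (1) follows from Proposition \ref{prop:top}, the definition of lightness, and Lemma \ref{lem:point}(1) with $u$ chosen in $P\cup Q$.

Suppose that $K$ is light, and fix $u$ and $M$ as above. There is a non-zero consistent family $\mu$ for $Z(K)$ over some field. The sum of the coefficients of $\mu_\eps$ is $\mu_0$ for every $\eps$. By Lemma \ref{lem:point}(2), we have $\mu_0\ne0$, and each $\mu_\eps$ is supported on exactly one component $C_\eps$. By consistency, $C_\eps$ maps into $C_\delta$ for $\delta\le\eps$. Therefore, under \eqref{eq:fiber},
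\[ \Lambda_K=\bigcup_\eps O_\eps\times C_\eps \]
is a closed union of orthants. The map $\pi_M\colon\Lambda_K\to\RR^{k+1}$ is the cone over a simplicial map whose fibers are the contractible complexes $C_\eps$. By Lemma \ref{lem:fiber}, it is a proper homotopy equivalence.

Suppose that $b$ is adjacent to $u$ and $ba\in M$, and set $M'=M-ba+ub$. In $\pi_M$, replace the two coordinates $(x_u,\,x_b+x_a)$ by
\[ (x_u+sx_b,\ (1-s)x_b+x_a)\qquad(0\le s\le1).\]
These maps preserve the $\ell^1$-norm on $Z(K)$, so they form a proper homotopy from $\pi_M$ to $\pi_{M'}$. Repeating this along a path \eqref{eq:path} proves (a).

Over any field $\kk$, Lemma \ref{lem:point}(2) shows that $\mu\mapsto\mu_0$ is injective on consistent families. Hence $\dim H_c^{k+1}(Z(K);\kk)\le1$. The restriction map to $H_c^{k+1}(\Lambda_K;\kk)\cong\kk$ is surjective, because $\pi_M|_{\Lambda_K}$ factors through $Z(K)$. So it is an isomorphism. The groups $H_c^q(\Lambda_K;\kk)$ for $q\ne k+1$ and $H_c^q(Z(K);\kk)$ for $q>k+1$ vanish, and the long exact sequence of the pair gives (b).
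\end{proof}

\section{Proof of Theorem \ref{thm:split}}\label{s:split}

In this section we filter $Z(G)$ by subcones, construct maps onto these subcones, and use them to split $W(G)$. The pattern of splitting a space by a lattice of retracts is familiar from polyhedral products \cite{BBCG}. By Proposition \ref{prop:susp}, we may assume that $\cD(G)$ is non-empty and connected. Write $Z=Z(G)$ and $W=W(G)$.

\subsection{Crowns}\label{ss:crowns}
Fix a set $A$ as in Theorem \ref{thm:GE}. From now on, a \emph{component} is a component $K$ of $G-A$, and $2k_K+1$ is its number of vertices. Fix $\Lambda_K$ as in Proposition \ref{prop:critical} for each light component. Set
\[ \nu=\#A+\sum_Kk_K .\]
This is the matching number of $G$, and the number of components is $\#A+n-2\nu$.

For a set $J$ of components, let $N(J)\subset A$ be the set of vertices of $A$ with a neighbor in a member of $J$. Define the \emph{excess} of $J$ by $\ex(J)=\#J-\#N(J)$. Since $A-N(J)$ is matchable into the components outside $J$, we have
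\begin{equation}\label{eq:excess}
\ex(J)\le n-2\nu .
\end{equation}

Adapting a notion of Chor, Fellows and Juedes \cite{CFJ}, we call a set $L$ of light components a \emph{crown} if $N(L)$ is matchable into $L$. Let $\cJ$ be the set of crowns, which includes $\emptyset$. If $L$ and $L'$ are crowns, then $N(L')-N(L)$ is matchable into $L'-L$, so $L\cup L'$ is a crown. Hence every set of light components contains a largest crown.

\begin{lemma}\label{lem:hall}
If $L$ is the largest crown in a set $J$ of light components, then $\ex(J)\le\ex(L)$.
\end{lemma}
\begin{proof}
Choose $J'$ of maximum excess subject to $L\subset J'\subset J$. Let $S\subset N(J')-N(L)$, and let $T$ be the set of members of $J'$ with a neighbor in $S$. Then $T\subset J'-L$ and $\ex(J'-T)\ge\ex(J')-\#T+\#S$, so $\#T\ge\#S$. By Hall's theorem, $N(J')-N(L)$ is matchable into $J'-L$. Thus $J'$ is a crown, and $J'=L$.
\end{proof}

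For $x\in Z$, let $J(x)$ be the set of light components $K$ such that $x|_K\in\Lambda_K$ and $x$ vanishes on $N(\{K\})$. For a crown $L$, set
\[ Z_L=\{x\in Z\mid L\subset J(x)\},\qquad \partial Z_L=\bigcup_{L\subsetneq L'\in\cJ}Z_{L'},\qquad Z_L^\circ=Z_L-\partial Z_L.\]
Thus $x\in Z_L^\circ$ if and only if $L$ is the largest crown in $J(x)$. Let $G_L$ be obtained from $G$ by deleting $N(L)$ and the members of $L$; it may have no vertices. Then
\begin{equation}\label{eq:ZL}
Z_L=\Lambda_L\times Z(G_L),\qquad\text{where }\ \Lambda_L=\{0\}^{N(L)}\times\prod_{K\in L}\Lambda_K .
\end{equation}
The cone $\Lambda_L$ is properly homotopy equivalent to $\RR^{d_L}$, where $d_L=\sum_{K\in L}(k_K+1)$.

\begin{proposition}\label{prop:stratum}
For every crown $L$, we have $H_c^q(Z_L^\circ;\kk)=0$ for $q>\nu+\ex(L)$.
\end{proposition}
\begin{proof}
Divide $Z_L^\circ$ into pieces according to the sign vector $\eta$ of $x|_A$ and the set $J=J(x)$. The closure of the piece $(\eta,J)$ meets only pieces $(\eta',J')$ with $\eta'\le\eta$ and $J'\supset J$. So the pieces are the successive differences of a filtration of $Z_L^\circ$ by closed sets, and it suffices to prove the vanishing for each non-empty piece.

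Such a piece is a product $O_\eta\times\prod_KY_K$. To describe $Y_K$, let $P$ and $Q$ be the sets of vertices of $K$ which have a positive and a negative neighbor in $A$, respectively. Then
\[ Y_K=\begin{cases}
\Lambda_K & (K\in J)\\
Z(K)-\Lambda_K & (K\notin J,\ K\text{ is light and }P=Q=\emptyset)\\
Z(K;P,Q) & (\text{otherwise}).
\end{cases}\]
By Proposition \ref{prop:critical}, $H_c^*(Y_K;\kk)$ vanishes above degree $k_K+1$ in the first case, and above degree $k_K$ in the other two. Since $\eta$ vanishes on $N(J)$, we have $\dim O_\eta\le\#A-\#N(J)$. By the K\"unneth formula, the cohomology of the piece vanishes above degree
\[ \#A-\#N(J)+\sum_Kk_K+\#J=\nu+\ex(J).\]
Lemma \ref{lem:hall} completes the proof.
\end{proof}

\subsection{Self-maps}\label{ss:selfmaps}
By Propositions \ref{prop:model} and \ref{prop:susp}, $W$ is homotopy equivalent to the wedge of some circles and a simply connected finite suspension $X$. Let $\iota\colon X\to W$ and $\kappa\colon W\to X$ be the resulting inclusion and projection. We identify $H_i(X;R)$ with $H_i(W;R)$ for $i\ge2$ by these maps, and $\tilde H_i(W;R)$ with $H_c^{n-1-i}(Z;R)$ by \eqref{eq:AD}.

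\begin{proposition}\label{prop:selfmaps}
For every crown $J$, there is a proper map $\rho_J\colon Z\to Z$ with the following properties:
\begin{enumerate}[$(1)$]
\item $\rho_J(Z_L)\subset Z_{J\cup L}$ for every crown $L$. In particular, $\rho_J(Z)\subset Z_J$.
\item The induced endomorphism of $H_c^*(Z_L^\circ;R)$ is the identity if $J\subset L$, and zero otherwise.
\item There is a map $X\to X$ which induces $\rho_J^*$ on $H_i(X;R)$ for all $i\ge2$ and all $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose edges joining the vertices of $N(J)$ to distinct members of $J$. For $K\in J$, let $w_K$ be the end in $K$ of the chosen edge if there is one, and any vertex of $K$ otherwise. Choose a perfect matching of $K-w_K$ as in Proposition \ref{prop:critical}(2a). All these edges form a matching $M$, which we regard as a graph on $V-V(G_J)$. It has $d_J$ blocks. Set $Z^J=Z(M)\times Z(G_J)$, so that
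\[ Z_J\subset Z\subset Z^J .\]

The map $\pi_M\colon Z(M)\to\RR^{d_J}$ is a product of identity maps of $\RR$ and sum maps $\{(s,t)\mid st\ge0\}\to\RR$, so it is a proper homotopy equivalence. Its restriction to $\Lambda_J$ is also one, by the choice of $M$. Hence the inclusion $\Lambda_J\to Z(M)$ has a proper homotopy inverse $\phi$. Define $\rho_J$ as the composite
\[ Z\subset Z^J\xrightarrow{\ \phi\times\id\ }Z_J\subset Z .\]

The map $\rho_J$ does not change the coordinates in the components outside $J$, and it either keeps a coordinate in $A$ or sets it to zero. Hence $J(\rho_J(x))\supset J\cup J(x)$, which proves (1).

By (1), $\rho_J$ is a self-map of the pair $(Z_L,\partial Z_L)$. If $J\not\subset L$, it sends $Z_L$ into $\partial Z_L$. If $J\subset L$, then \eqref{eq:ZL} shows that this pair is the product of $\Lambda_J$ and a pair of subsets of $Z(G_J)$. On it we have $\rho_J=\phi|_{\Lambda_J}\times\id$, and $\phi|_{\Lambda_J}$ is properly homotopic to the identity. This proves (2).

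Let $W^J\subset W\subset W_J$ be the complements of $Z^J\supset Z\supset Z_J$. By the naturality of \eqref{eq:AD}, the inclusion $W^J\to W_J$ is a homology isomorphism, and $\rho_J^*$ is the composite
\[ \tilde H_*(W;R)\to\tilde H_*(W_J;R)\xleftarrow{\ \cong\ }\tilde H_*(W^J;R)\to\tilde H_*(W;R).\]
By Lemma \ref{lem:extend}, there is a map $g\colon W_J\to X$ with $g|_{W^J}\simeq\kappa|_{W^J}$. Then $g|_W\circ\iota$ satisfies (3).
\end{proof}

\subsection{The splitting}
Let $\cE$ be the free associative unital ring on symbols $e_J$ $(J\in\cJ)$. It acts on $H_c^*(Z;R)$ and on each $H_c^*(Z_L^\circ;R)$, with $e_J$ acting as $\rho_J^*$. Define a ring homomorphism $\chi\colon\cE\to\ZZ^\cJ$ by
\[ \chi(e_J)_L=\begin{cases}1&(J\subset L)\\0&(\text{otherwise}).\end{cases}\]
This matrix is unitriangular, so $\chi$ is surjective. Let $I$ be its kernel. By Proposition \ref{prop:selfmaps}(2), an element $a\in\cE$ acts on $H_c^*(Z_L^\circ;R)$ as the scalar $\chi(a)_L$.

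List the crowns as $L_1,\dots,L_t$ in order of non-increasing size. The closed sets $Z_{L_1}\cup\cdots\cup Z_{L_j}$ filter $Z=Z_\emptyset$, their successive differences are the sets $Z_{L_j}^\circ$, and every $\rho_J$ preserves them. Hence the $\cE$-module $H_c^q(Z;R)$ has a filtration of length $t$ whose quotients are subquotients of the modules $H_c^q(Z_{L_j}^\circ;R)$. In particular, $I^t$ acts as zero on it.

A complete set of orthogonal idempotents lifts modulo a nilpotent ideal \cite[Section 21]{Lam}. Applying this to $\cE/I^t\to\ZZ^\cJ$, we obtain elements $p_L\in\cE$ $(L\in\cJ)$ such that $\chi(p_L)$ is the $L$-th unit vector, and such that the $p_L$ act on $\tilde H_*(W;R)$, for every $R$, as orthogonal idempotents with sum $1$. Set
\[ c_L=n-1-\nu-\ex(L).\]

\begin{lemma}\label{lem:range}
If $G_L$ has two distinct non-adjacent vertices, then $p_L\tilde H_i(W;\kk)=0$ for $i\notin[c_L,2c_L-1]$. Otherwise, $p_L\tilde H_i(W;\kk)=0$ for all but one value of $i$, which does not depend on $\kk$.
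\end{lemma}
\begin{proof}
Set $q=n-1-i$. If $i<c_L$, then $H_c^q(Z_L^\circ;\kk)=0$ by Proposition \ref{prop:stratum}. So $p_L$ acts as zero on every quotient of the above filtration of $H_c^q(Z;\kk)$. Being both nilpotent and idempotent on this group, it acts as zero.

If $H_c^q(Z_L;\kk)=0$, then $e_L$ acts as zero on $H_c^q(Z;\kk)$, since $\rho_L(Z)\subset Z_L$. Then $p_L$ acts in the same way as $p_L-p_Le_L\in I$, so again it acts nilpotently and hence as zero. By \eqref{eq:ZL},
\[ H_c^q(Z_L;\kk)\cong H_c^{q-d_L}(Z(G_L);\kk).\]
If $G_L$ has no vertices, this vanishes unless $q=d_L$. If $G_L$ is a non-empty complete graph, then $\cD(G_L)$ is the boundary of a simplex, and by \eqref{eq:AD} and Proposition \ref{prop:model} the group vanishes unless $q=d_L+1$. This proves the second assertion.

In the remaining case, some vertex of $G_L$ is not dominating, so $\cD(G_L)$ is a proper subcomplex of the boundary of the simplex on $V(G_L)$. Its homology vanishes in degrees at least $\#V(G_L)-2$, so the above group vanishes for $q\le d_L+1$. Thus $p_L\tilde H_i(W;\kk)=0$ for $i>n-3-d_L$. Finally,
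\[ (2c_L-1)-(n-3-d_L)=\big(n-2\nu-\ex(L)\big)+\big(d_L-\ex(L)\big)\ge0\]
by \eqref{eq:excess} and the inequalities $\ex(L)\le\#L\le d_L$.
\end{proof}

It remains to realize the idempotents by spaces, for which we use the standard telescope construction.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Since $X$ is a suspension, its based self-maps can be added, negated and composed, and these operations induce the corresponding operations on reduced homology. By Proposition \ref{prop:selfmaps}(3), there is therefore a based cellular map $f_L\colon X\to X$ inducing $p_L$ on $H_i(X;R)$ for all $i\ge2$ and all $R$.

Let $T_L$ be the mapping telescope of $X\xrightarrow{f_L}X\xrightarrow{f_L}\cdots$. It is simply connected. For $i\ge2$ we have $H_i(T_L;R)\cong p_LH_i(X;R)$, and the inclusion $X\to T_L$ induces the projection $p_L$. Hence the composite
\[ X\to\bigvee_{L\in\cJ}X\to\bigvee_{L\in\cJ}T_L\]
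of the pinch map and these inclusions is a homology isomorphism of simply connected CW complexes, and so it is a homotopy equivalence.

By Lemmas \ref{lem:range} and \ref{lem:cells}, each $T_L$ is contractible or homotopy equivalent to a $c$-stable complex for some $c\ge2$. (If the degrees allowed by Lemma \ref{lem:range} are all less than $2$, then $T_L$ is acyclic and hence contractible.) We collect the summands with the same $c$, and let $X_1$ be the wedge of the circles split off from $W$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

A stable equivalence between two wedges as in Theorem \ref{thm:split} need not be represented by a map, because it may have a component from a high-dimensional summand to a summand of low connectivity. In this section we correct such components by column operations.

\begin{proposition}\label{prop:rigid}
Let $X=X_1\vee\cdots\vee X_N$ and $Y=Y_1\vee\cdots\vee Y_N$, where $X_c$ and $Y_c$ are $c$-stable. If $X\simeq_sY$, then $X\simeq Y$.
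\end{proposition}
\begin{proof}
Write $X_{\ge i}=\bigvee_{c\ge i}X_c$, and similarly for $Y$. Comparing $H_1$, we see that $X_1$ and $Y_1$ are wedges of the same number of circles. A stable equivalence $X\to Y$ gives a stable map $X_{\ge2}\to X\to Y\to Y_{\ge2}$ which is a homology isomorphism, and hence a stable equivalence. So we may assume that $X_1$ and $Y_1$ are points.

For $j<i$, let $I_{j,i}$ be the class of stable maps which factor through a finite complex with one $0$-cell whose other cells have dimensions in $[i,2j-1]$. This class is closed under sums and under composition with arbitrary stable maps, and $I_{j,i'}\subset I_{j,i}$ for $i'\ge i$. By cellular approximation, every stable map $Y_j\to X_{\ge i}$ factors through the $(2j-1)$-skeleton of $X_{\ge i}$, and so belongs to $I_{j,i}$.

Let $p_i\colon X\to X$ and $q_j\colon Y\to Y$ be the projections onto $X_i$ and $Y_j$. Set $p_{\ge i}=\sum_{c\ge i}p_c$ and $p_{<i}=1-p_{\ge i}$.

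\smallskip\noindent
{\bf Claim.} There is a stable equivalence $g\colon X\to Y$ such that $q_jgp_i\in I_{j,i}$ for all $j<i$.

\smallskip
We treat the pairs $(j,i)$ in decreasing order of $i$, and for fixed $i$ in increasing order of $j$. Suppose that a stable equivalence $g$ satisfies the condition for all pairs preceding $(j,i)$. Set
\[ \theta=p_{<i}\,g^{-1}q_j\,g\,p_i,\qquad g'=g(1-\theta).\]
Since $\theta^2=0$, the stable map $g'$ is an equivalence. We have $g'p_{i'}=gp_{i'}$ for $i'\ne i$, and
\[ g'p_i=gp_i-q_jgp_i+g\,p_{\ge i}\,g^{-1}q_j\,g\,p_i .\]
Hence $q_jg'p_i=q_jg\,(p_{\ge i}g^{-1}q_j)\,gp_i$, which belongs to $I_{j,i}$ because of its middle factor. For $j'<j$ we have
\[ q_{j'}g'p_i=q_{j'}gp_i+(q_{j'}g\,p_{\ge i})\,g^{-1}q_jgp_i .\]
All pairs $(j',i')$ with $i'\ge i$ precede $(j,i)$. So both $q_{j'}gp_i$ and $q_{j'}gp_{\ge i}$ belong to $I_{j',i}$, and hence so does $q_{j'}g'p_i$. Thus $g'$ satisfies the condition for $(j,i)$ and all preceding pairs, and the Claim follows by induction.

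Take $g$ as in the Claim, and fix $i$. The restriction of $g$ to $X_i$ factors stably as
\[ X_i\to\Big(\bigvee_{j<i}T_j\Big)\vee Y_{\ge i}\to Y .\]
Here the cells of $T_j$ other than the base point have dimensions in $[i,2j-1]$, and the second arrow is the wedge of stable maps $T_j\to Y_j$ and the identity of $Y_{\ge i}$. The middle complex is $(i-1)$-connected and $\dim X_i\le2i-1$. Also $Y_j$ is $(j-1)$-connected and $\dim T_j\le2j-1$. By Theorem \ref{thm:freudenthal}, both arrows are represented by based maps.

Doing this for each $i$, we obtain a map $X\to Y$ representing $g$. It is a homology isomorphism of simply connected CW complexes, and hence a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (1) implies (2). Assume (2). In Theorem \ref{thm:split}, the cases $S^{-1}$ and $S^0$ are recognized by $\tilde H_{-1}$ and $\tilde H_0$. In the remaining case, Proposition \ref{prop:rigid} gives (1).

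By \eqref{eq:SW}, condition (2) says that $\Sigma^{n-3}\DD\cN(\overline G)\simeq_s\Sigma^{m-3}\DD\cN(\overline H)$. Applying $\DD$, we see that this is equivalent to $\Sigma^m\cN(\overline G)\simeq_s\Sigma^n\cN(\overline H)$, which is (3).

If $\cD(G)$ is a wedge of spheres, then by \eqref{eq:SW} so is some iterated suspension of $\cN(\overline G)$. Conversely, suppose that $\Sigma^r\cN(\overline G)\simeq\bigvee_jS^{a_j}$. We claim that
\begin{equation}\label{eq:spheres}
\cD(G)\simeq\bigvee_jS^{\,n-3+r-a_j}.
\end{equation}
By \eqref{eq:SW}, this holds stably. If $\cD(G)$ is $S^{-1}$ or $S^0$, it follows by comparing homology. Otherwise $\cD(G)$ is non-empty and connected, so all the exponents are positive. Since $S^c$ is $c$-stable, Theorem \ref{thm:split} and Proposition \ref{prop:rigid} give \eqref{eq:spheres}.
\end{proof}

\section{Applications}\label{s:app}

In this section we prove the remaining results announced in the introduction. We use the graph $G^\bt$ of \cite{Matsushita}. Its vertex set is $V(G)\times\{+,-\}$, and its edges join $(v,+)$ to $(w,-)$ whenever $v$ and $w$ are equal or adjacent. Its independence complex $\cI(G^\bt)$ is homotopy equivalent to $\Sigma\cN(\overline G)$ \cite[Subsection 5.2]{MW}. Note that $Z(G)$ is the infinite cone over $\cI(G^\bt)$.

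\subsection{Matching number}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Apply Proposition \ref{prop:top} to a maximum matching. By \eqref{eq:AD} and Proposition \ref{prop:model}, we have $\tilde H_i(\cD(G);\kk)=0$ for all $i\le\nu(G)-2$ and all fields $\kk$. Hence the same holds over $\ZZ$. This suffices if $\nu(G)\le2$. If $\nu(G)\ge3$, then Proposition \ref{prop:susp} shows that $\cD(G)$ is simply connected, and the Hurewicz theorem applies.
\end{proof}

\begin{remark}
The cones over the induced subcomplexes of $\cI(G^\bt)$ are exactly the sets $Z(G;P,Q)$. By Hochster's formula, Proposition \ref{prop:top} therefore shows that the Stanley--Reisner ring of $\cI(G^\bt)$ has regularity at most $n-\nu(G)$. The bound $n-m_i(G)$ for this regularity is the result of Civan and Singh \cite{CS} mentioned in the introduction. They obtain it from a covering of $G^\bt$ by co-chordal subgraphs.
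\end{remark}

\subsection{Free involutions}
Csorba \cite{Csorba} proved that every finite simplicial complex with a free simplicial involution is homotopy equivalent to a neighborhood complex. By Proposition \ref{prop:susp}, this fails for dominance complexes. It does hold after suspension.

\begin{theorem}\label{thm:realize}
Every dominance complex is homotopy equivalent to a finite simplicial complex with a free simplicial involution. Conversely, if $X$ is such a complex, then $\Sigma^rX\simeq\cD(G)$ for some $r\ge0$ and some graph $G$.
\end{theorem}
\begin{proof}
No simplex of $\cA(G)$ contains an arc together with its reverse. So reversing the arcs is a free involution of $\cA(G)\simeq\cD(G)$.

Conversely, no simplex of $X$ contains a vertex together with its image. Hence $X$ embeds as a proper, centrally symmetric subcomplex of the boundary of a cross-polytope. Its complement deformation retracts onto a centrally symmetric subcomplex $X'$ of the barycentric subdivision. By Csorba's theorem, $X'\simeq\cN(H)$ for some graph $H$. Up to suspension, both $X$ and $\cD(\overline H)$ are stably equivalent to $\DD X'$. Thus $\Sigma^rX\simeq\Sigma^s\cD(\overline H)$ for some $r,s\ge0$. The right side is the dominance complex of the disjoint union of $\overline H$ and $s$ edges.
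\end{proof}

\begin{remark}\label{rem:sharp}
The homotopy type of $\cD(G)$ and the number of vertices do not determine the homotopy type of $\cN(\overline G)$. Attach two copies of a finite acyclic complex with non-trivial fundamental group to antipodal points of $S^2$. By Csorba's theorem, the result is homotopy equivalent to $\cN(H)$ for some $H$. Let $H'$ be the complete graph on four vertices, so that $\cN(H')=S^2$. Adding isolated vertices, we may assume that $H$ and $H'$ have the same number of vertices. Both neighborhood complexes have suspension homotopy equivalent to $S^3$, so $\cD(\overline H)\simeq\cD(\overline{H'})$ by Theorem \ref{thm:main}. However, $\cN(H)$ is not simply connected.
\end{remark}

\subsection{Computational examples}
The method of \cite{MW} computes the homology of $\cD(G)$ from $\cI(G^\bt)$. The case $r=1$ of \eqref{eq:spheres} shows that the same input gives the homotopy type.

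\begin{corollary}\label{cor:bowtie}
Let $G$ be a graph with $n$ vertices. If $\cI(G^\bt)\simeq\bigvee_jS^{a_j}$, then $\cD(G)\simeq\bigvee_jS^{\,n-2-a_j}$.
\end{corollary}

\begin{example}[$K_{a,b}$]\label{ex:bipartite}
Let $a,b\ge2$. The neighborhood complex of the complement of the complete bipartite graph $K_{a,b}$ is $S^{a-2}\sqcup S^{b-2}$, whose suspension is homotopy equivalent to $S^{a-1}\vee S^{b-1}\vee S^1$. Hence
\[ \cD(K_{a,b})\simeq S^{a-1}\vee S^{b-1}\vee S^{a+b-3}.\]
For $b>a$, this is not homotopy equivalent to a single $c$-stable complex.
\end{example}

Our last example is the cartesian product $P_n\times P_3$, where $P_n$ is the path with $n$ vertices.

\begin{theorem}\label{thm:grid}
Suppose that $n=3$ or $n\ge5$. Set $a=\lfloor3n/2\rfloor-1$ and $b=\lfloor5n/3\rfloor-1$. Then
\[ \cD(P_n\times P_3)\simeq\bigvee_sS^a\vee\Big(\bigvee_{a<i<b}\ \bigvee_6S^i\Big)\vee\bigvee_tS^b,\]
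where
\[ s=\begin{cases}5&(n\text{ is even})\\1&(n\text{ is odd})\end{cases}
\qquad\text{and}\qquad
t=\begin{cases}2&(n\equiv0\bmod3)\\6&(n\equiv1\bmod3)\\4&(n\equiv2\bmod3).\end{cases}\]
For $n=1,2,4$, the complex $\cD(P_n\times P_3)$ is homotopy equivalent to $S^0$, $\bigvee_3S^2$, $\bigvee_5S^5$, respectively.
\end{theorem}
\begin{proof}
Matsushita and Wakatsuki \cite[Subsection 6.3]{MW} proved that $\cI((P_n\times P_3)^\bt)$ is homotopy equivalent to a wedge of spheres. They deduced that $\cD(P_n\times P_3)$ has the homology groups of the wedge in the statement; their list is arranged according to $n$ modulo $6$. By Corollary \ref{cor:bowtie}, $\cD(P_n\times P_3)$ is homotopy equivalent to a wedge of spheres, and its homology determines the number of spheres in each dimension.
\end{proof}

\end{document}
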